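\documentclass[a4paper,10pt]{amsart}
\usepackage[left=1.33in,right=1.33in,top=1.1in,bottom=1.1in,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\OR}{\overline{R}}
\DeclareMathOperator{\minr}{\min\overline{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title[On minimum ordered Ramsey numbers]{On minimum ordered Ramsey numbers of\\ bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph $G$, let $\minr(G)$ be the smallest ordered Ramsey number among all vertex orderings of $G$. Balko, Jel\'{\i}nek, and Valtr proved that almost every $d$-regular graph $G$ on $n$ vertices has $\minr(G)\geq n^{3/2-1/d-o(1)}$, and observed that maximum degree $d$ implies $\minr(G)\leq n^{O(d\log d)}$.

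We show that the largest possible exponent of $n$ for graphs of maximum degree $d$ is $2^{(\log d)^{1/2+o(1)}}$. More precisely, there are $d$-regular graphs with exponent $2^{\Omega(\sqrt{\log d})}$ in every ordering, and every graph of maximum degree $d$ has an ordering with exponent $2^{O(\sqrt{\log d\log\log d})}$.

We also raise the bound for almost every $d$-regular graph to $n^{2-1/(d-1)-o(1)}$ for all $d\geq3$. For cubic graphs, this improves the exponent from $7/6$ to $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{ordered graph} $\cG$ is a graph $G$ together with a linear order of its vertices. It is also called an \emph{ordering} of $G$. We write $\cK_N$ for the ordered complete graph on $N$ vertices, and a \emph{coloring} of $\cK_N$ makes each of its edges red or blue. A \emph{monochromatic copy} of $\cG$ is an increasing map from $V(G)$ to $V(\cK_N)$ that sends all edges of $G$ to edges of one color.

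The \emph{ordered Ramsey number} $\OR(\cG)$ is the least $N$ for which all colorings of $\cK_N$ contain such a copy. The systematic study of these numbers began in~\cite{bckk,cfls}. They depend strongly on the ordering, and we are interested in the most favorable one. The \emph{minimum ordered Ramsey number} $\minr(G)$ is the minimum of $\OR(\cG)$ over the orderings $\cG$ of $G$. It does not increase when we pass to a subgraph.

We write $[n]=\{1,\dots,n\}$, and $G(d,n)$ denotes a uniformly random $d$-regular graph on $[n]$, where $dn$ is even. An event holds \emph{asymptotically almost surely} if its probability tends to $1$ as $n\to\infty$. Logarithms are binary.

\section{Previous results}

Ordinary Ramsey numbers of bounded-degree graphs are linear in the number of vertices~\cite{crst}, whereas even a matching can have a superpolynomial ordered Ramsey number~\cite{bckk,cfls}. Conlon, Fox, Lee, and Sudakov~\cite{cfls} asked whether random cubic graphs have superlinear ordered Ramsey numbers in every ordering. Balko, Jel\'{\i}nek, and Valtr showed that they do.

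\begin{theorem}[\cite{bjv}]\label{thm-bjv}
For every fixed $d\geq3$, asymptotically almost surely
\[\minr(G(d,n))\geq\frac{n^{3/2-1/d}}{4\log n\log\log n}.\]
\end{theorem}

They also proved a linear upper bound for maximum degree two, and derived a polynomial upper bound for every fixed maximum degree from the results of~\cite{cfls}. To compare the bounds, put
\[\gamma(d)=\limsup_{n\to\infty}\ \max_G\ \frac{\log\minr(G)}{\log n},\]
where $G$ ranges over the $n$-vertex graphs of maximum degree at most $d$. For $d\geq 3$, the results of~\cite{bjv} give
\begin{equation}\label{eq-old}
3/2-1/d\leq\gamma(d)\leq(d+1)\lceil\log(d+1)\rceil+1.
\end{equation}
The problem of closing this gap, in particular for $d=3$, was raised in~\cite{bjv}. Balko's survey~\cite{survey} records the same bounds, and we know of no published improvement. Related recent work concerns prescribed orderings. Gishboliner and Li~\cite{gl} proved upper bounds for forests, Balko and Grinerov\'a~\cite{bg} proved general multicolor upper bounds, and Li~\cite{li} proved multicolor lower bounds for matchings.

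\section{Our results}

Neither side of~\eqref{eq-old} is close to the truth. Our main result shows that $\gamma(d)$ grows faster than every power of $\log d$.

\begin{theorem}\label{thm-lower}
For every sufficiently large $d$ and every $n\geq n_0(d)$ with $dn$ even, there is a $d$-regular graph $G$ on $n$ vertices with
\[\minr(G)\geq n^{2^{\frac16\sqrt{\log d}}}.\]
\end{theorem}

In the other direction, $\gamma(d)$ grows more slowly than every positive power of $d$.

\begin{theorem}\label{thm-upper}
For every sufficiently large $d$, every graph $G$ with $n\geq n_0(d)$ vertices and maximum degree at most $d$ satisfies
\[\minr(G)\leq n^{2^{3\sqrt{\log d\log\log d}}}.\]
\end{theorem}

\begin{corollary}
We have $\gamma(d)=2^{(\log d)^{1/2+o(1)}}$ as $d\to\infty$.
\end{corollary}

The two theorems determine $\log\gamma(d)$ up to a factor $O(\sqrt{\log\log d})$. We were not able to remove this factor.

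The graphs in Theorem~\ref{thm-lower} are built from random cliques, so they are not typical regular graphs, and their degree has to be large. A separate short argument improves Theorem~\ref{thm-bjv} in its original setting and for every degree.

\begin{theorem}\label{thm-random}
For every fixed $d\geq3$, asymptotically almost surely
\[\minr(G(d,n))\geq\frac{n^{2-1/(d-1)}}{\log^4n}.\]
\end{theorem}

In particular, $\gamma(3)\geq3/2$. The value of $\gamma(3)$ remains open.

\section{Regular graphs with large exponents in all orderings}\label{sec-lower}

We derive Theorem~\ref{thm-lower} from the following statement.

\begin{theorem}\label{thm-technical}
Fix an integer $\ell\geq2$ and let $L=2^\ell$. For all large $n$, there is an $n$-vertex graph $G$ of maximum degree at most $(8L)^{34(\ell+2)}$ with $\minr(G)=\Omega(n^{L/8})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
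Take the largest $\ell$ with $34(\ell+2)(\ell+3)\leq\log d$. Then $\ell>\sqrt{(\log d)/34}-4$, so $L/8>2^{\frac16\sqrt{\log d}}$ for large $d$. Apply Theorem~\ref{thm-technical} with $\lfloor n/2^{d+1}\rfloor$ vertices. Now, $d$ times in succession, take two copies of the current graph and join the two copies of each vertex of degree less than $d$. This gives a $d$-regular supergraph of even order at most $n/2$. Add any $d$-regular graph on the remaining vertices.
\end{proof}

The rest of the section is devoted to Theorem~\ref{thm-technical}. The vertices of the host graph are words of length $L$. The color of an edge is computed by reading its two words from left to right, and it is occasionally reversed. Reversals are rare, but they come in clusters. Consequently, an embedded graph with many cliques has a small complete bipartite subgraph whose edges are all reversed at the same position. We arrange that these edges cannot all be reversed back later. For this, later reversals must either be much rarer, or depend only on short random labels. The first option increases the degree we need, so we use it only about $\ell$ times. The second can be evaded by an embedding that uses few labels. Lemma~\ref{lem-clique} shows that a large clique cannot evade both.

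Colorings of words generalize the product colorings of~\cite{bckk,cfls}, and placing random rectangles at all scales is an idea of Fox~\cite{fox}. The final counting step is in the spirit of the container method of Kleitman and Winston~\cite{kw}.

Constants in asymptotic notation may depend on $\ell$, and $n$ is large. Define
\begin{gather*}
k_j=(8L)^{\ell+2-j}\quad(0\leq j\leq\ell),\qquad \eps=\frac1{16k_0},\qquad t=64L^2,\\
\Delta=32Lk_0^3,\qquad B=k_0^8,\qquad K=B^2.
\end{gather*}
Let $m$ be the largest $k_0$th power of an integer with $m\leq n^{1/8}$, so $m=(1-o(1))n^{1/8}$. Put
\[q_j=m^{1/k_j},\qquad h=m^{1/(16L)},\qquad\rho=m^{-\eps/k_0^2}.\]
The numbers $q_j$ and $h$ are integers, $q_j\geq q_0=m^{16\eps}$, and $\rho^\Delta=m^{-2L}$.

A \emph{node} is a word $a$ over $[m]$ whose length $|a|$, called its \emph{depth}, is at most $L$. There are at most $2m^L$ nodes. We write $a|_w$ for the prefix of $a$ of length $w$, and $a\succeq b$ if $b$ is a prefix of $a$. The nodes of depth $L$ are \emph{leaves}. Ordered lexicographically, they are the vertices of $\cK_{m^L}$. A \emph{pair} $ab$ is an unordered pair of nodes of equal depth, where $a=b$ is allowed. Let $y(ab)$ be the length of the longest common prefix of $a$ and $b$, and let
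\[w_j(ab)=y(ab)+2^j-1\qquad(j\geq0).\]

We make the following random choices, all independently.
\begin{itemize}
\item Each pair of distinct nodes is an edge of a graph $\Sigma$ with probability $\rho$.
\item For any nodes $a$ and $\nu$, a \emph{label} $\lambda(a,\nu)$ is chosen uniformly from a fixed set of $h^2$ labels, which is disjoint from the set of nodes.
\item For each pair $o$, each $j\in\{0,\dots,\ell\}$, and each $s\in[L]$, we choose a simple graph $F(o,j,s)$ whose vertices are all nodes and all labels. It is a union of $q_j^3$ random cliques, each containing each vertex independently with probability $q_j^{-2}$. Thus two given vertices are adjacent with probability at most $1/q_j$.
\end{itemize}
Whenever $w=w_j(ab)\leq|a|$, put $\kappa_j(ab)=\{\lambda(a,b|_w),\lambda(b,a|_w)\}$.

Every pair receives a \emph{state} $(o,i,c)$, consisting of a pair $o$, a \emph{level} $i$, and a color $c$. We denote the color opposite to $c$ by $\bar c$. The state of $aa$ is $(aa,-1,\text{blue})$. Now let $a\neq b$ have depth $s$, and let $(o,i,c)$ be the state of $a|_{s-1}b|_{s-1}$.
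\begin{enumerate}[label=(R\arabic*)]
\item If $ab\in\Sigma$, $w_{i+1}(ab)<s$, and $ab\in F(o,i+1,s)$, then $ab$ has state $(ab,i+1,\bar c)$.
\item Otherwise, if $ab\in\Sigma$, $i\geq0$, and $\kappa_i(ab)\in F(o,i,s)$, then $ab$ has state $(ab,i,\bar c)$.
\item Otherwise, $ab$ has state $(o,i,c)$.
\end{enumerate}
By induction, a pair $ab$ with state $(o,i,c)$ satisfies $y(ab)=y(o)$, and $w_i(ab)<|a|$ if $i\geq0$. Hence levels never exceed $\ell$ and the rules are well defined. The states of the pairs of leaves define a coloring $\chi$ of $\cK_{m^L}$.

A \emph{base} is a triple $(\alpha,\beta,s)$, where $\alpha,\beta$ are nodes and $|\alpha|=|\beta|<s\leq L$. Let $(o,i,c)$ be the state of $\alpha\beta$; we call $c$ the color of the base. The base is \emph{ripe} if $w_{i+1}(\alpha\beta)\leq|\alpha|$, which is always the case if $i=-1$. Its \emph{rank} is $j=i+1$ if it is ripe, and $j=i$ otherwise. In both cases $0\leq j\leq\ell$, and $w=w_j(\alpha\beta)$ is at most $|\alpha|$. For a ripe base, the \emph{left key} and the \emph{right key} of a node $a$ are both $a$ itself. For an unripe base, they are $\lambda(a,\beta|_w)$ and $\lambda(a,\alpha|_w)$, respectively.

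Let $k=k_j$. A \emph{gadget} over the base is a sequence of distinct nodes of depth $s$, consisting of \emph{left nodes} $a_1,\dots,a_k\succeq\alpha$ followed by \emph{right nodes} $b_1,\dots,b_k\succeq\beta$, such that all pairs $a_p|_{s-1}b_{p'}|_{s-1}$ have state $(o,i,c)$. Note that then $y(a_pb_{p'})=y(\alpha\beta)$. The gadget \emph{fires} if the left keys of its left nodes and the right keys of its right nodes form a clique of order $2k$ in $F(o,j,s)$.

Given leaves $u_p\succeq a_p$ and $v_p\succeq b_p$ for $p\in[k]$, we call $(p,p')$ \emph{quiet} if the following holds for all $s'$ with $s<s'\leq L$, where $e=a_pb_{p'}$ and $e'=u_p|_{s'}v_{p'}|_{s'}$.
\begin{enumerate}[label=(Q\arabic*)]
\item $\kappa_j(e')\notin F(e,j,s')$.
\item For $j<j'\leq\ell$, neither $e'$ nor $\kappa_{j'}(e')$, when defined, is in $F(e,j',s')$.
\end{enumerate}
The gadget is \emph{sealed} if all pairs $a_pb_{p'}$ are in $\Sigma$ and, for every choice of the leaves, some $(p,p')$ is quiet.

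\begin{lemma}\label{lem-obstruction}
Suppose that a sealed gadget over a base of color $c$ fires. Then, for all leaves $u_p\succeq a_p$ and $v_p\succeq b_p$, some edge $u_pv_{p'}$ has color $\bar c$.
\end{lemma}
\begin{proof}
If the base is ripe, then (R1) applies to every pair $e=a_pb_{p'}$. If it is not, then (R1) or (R2) applies. So $e$ has state $(e,i',\bar c)$ for some $i'\geq j$. If $(p,p')$ is quiet, then (Q1) and (Q2) prevent any later change of this state along $u_p$ and $v_{p'}$.
\end{proof}

\begin{lemma}\label{lem-basic}
Asymptotically almost surely, the following statements hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Any $r\leq K$ nodes span at most $\Delta r$ edges of $\Sigma$.
\item For any distinct nodes $\nu_1,\dots,\nu_t$ and any sets $S_1,\dots,S_t$ of at most $h$ labels each, fewer than $4h$ nodes $a$ satisfy $\lambda(a,\nu_i)\in S_i$ for all $i\in[t]$.
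\end{enumerate}
\end{lemma}
\begin{proof}
Property (P1) fails with probability at most $\sum_{r=1}^K(2m^L)^r2^{r^2}\rho^{\Delta r}=o(1)$. In (P2) we may assume $|S_i|=h$, so it fails with probability at most
\[(2m^L)^{t+4h}\cdot h^{2ht}\cdot h^{-4ht}=(2m^L)^{t+4h}m^{-8Lh}=o(1).\qedhere\]
\end{proof}

Next we show that dense families of gadgets contain sealed gadgets that fire. To make a union bound possible, we consider only families on few vertices.

Take a base $(\alpha,\beta,s)$ of rank $j$, and write $k=k_j$ and $q=q_j$. An \emph{array} is a table with $2k$ rows and $q^2$ columns, in which every cell has an \emph{entry} from $[n]$ and some cells are also assigned a node of depth $s$. The \emph{key} of such a cell is the left key of its node in the first $k$ rows, and the right key in the other rows. The array is \emph{proper} if its nodes are distinct and its keys are distinct. A \emph{transversal} consists of one cell from each row, so there are $q^{4k}=m^4$ transversals. Given a set $E$ of sequences over $[n]$, a transversal is \emph{good} if its entries form a member of $E$ and its cells have nodes that form a gadget over the base.

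\begin{lemma}\label{lem-array}
Let $E$ be fixed before the random choices. With probability $1-o(1)$, uniformly in $E$, the following holds.
\begin{enumerate}[label=\textup{(P3)}]
\item For every base and every proper array with at least $m^{4-6\eps}$ good transversals, the gadget of some good transversal is sealed and fires.
\end{enumerate}
\end{lemma}
\begin{proof}
For a given $j$, there are $\exp(O(q^2\log m))$ choices of $(\alpha,\beta,s)$ and of the array. Fix one. It suffices to bound the probability that it violates (P3) by $\exp(-\Omega(q^{5/2}))$. We expose the random choices in three rounds.

First, expose all labels, the edges of $\Sigma$ at depths less than $s$, and all graphs $F(\cdot,\cdot,s')$ with $s'<s$. This determines the state $(o,i,c)$ of $\alpha\beta$, the keys, and the good transversals. We may assume that the rank is $j$ and that the array is proper, with at least $m^{4-6\eps}$ good transversals.

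Second, for each node $a$ in the first $k$ rows and each node $b$ in the other rows, expose the variable $\xi_{ab}$ that records whether $ab\in\Sigma$ and all graphs $F(ab,\cdot,s')$ with $s'>s$. These at most $k^2q^4$ variables are independent.

Consider one gadget. If some choice of leaves makes no $(p,p')$ quiet, then at least $k^2/2$ index pairs violate (Q1), or at least $k^2/2$ violate (Q2). Condition (Q1) depends on the leaves only through the at most $2kL$ labels $\lambda(u_p|_{s'},\beta|_w)$ and $\lambda(v_p|_{s'},\alpha|_w)$, where $w=w_j(\alpha\beta)$. These have at most $h^{4kL}=m^{k/4}$ joint values. Thus the first alternative has probability at most
\[m^{k/4}\,2^{k^2}(L/q)^{k^2/2}=O(m^{-k/4}).\]
The second alternative is impossible if $j=\ell$. Otherwise $k=8Lk_{j+1}$, and its probability is at most
\[m^{2kL}\,2^{k^2}(2\ell L/q_{j+1})^{k^2/2}=O(m^{-2kL}).\]
Neither alternative depends on $\Sigma$, so the gadget is sealed with probability at least $\rho^{k^2}/2\geq m^{-\eps}/2$.

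Let $X$ count the good transversals with sealed gadgets. Then $\mathbb EX\geq m^{4-7\eps}/2$, and changing one $\xi_{ab}$ changes $X$ by at most $m^4/q^4$. McDiarmid's inequality~\cite{mcd} states that a function of independent variables, the $i$th of which affects it by at most $c_i$, falls at least $\tau$ below its mean with probability at most $\exp(-2\tau^2/\sum c_i^2)$. Hence
\[\Pr[X<m^{4-7\eps}/4]\leq\exp\bigl(-m^{-14\eps}q^4/(8k^2)\bigr)=\exp(-\Omega(q^3)).\]

Third, assume $X\geq m^{4-7\eps}/4$ and expose $F(o,j,s)$. Each of its random cliques meets the keys of the array in exactly the keys of a given good transversal with probability at least $q^{-4k}(1-q^{-2})^{2kq^2}\geq16^{-k}m^{-4}$. These events are disjoint for different transversals. So each of the $q^3$ cliques independently makes one of the sealed gadgets fire with probability $\Omega(m^{-7\eps})=\Omega(q^{-1/2})$. They all fail with probability $\exp(-\Omega(q^{5/2}))$.
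\end{proof}

The following deterministic lemma finds a gadget in every large monochromatic clique. The sets $C_i$ will be used to exclude labels that occur too often.

\begin{lemma}\label{lem-clique}
Assume \textup{(P1)}. Let leaves $u_1,\dots,u_K$ span a clique of color $c$, and let $a_1,\dots,a_K$ be distinct nodes of positive depth with $u_i\succeq a_i$. For each $i$, let $C_i$ be a set of fewer than $t$ nodes. Then some of the nodes $a_i$ form a gadget over a base $(\alpha,\beta,s)$ of color $c$ with the following property. If the base is unripe and has rank $j$, then, with $w=w_j(\alpha\beta)$, we have $\beta|_w\notin C_i$ for every left node $a_i$ and $\alpha|_w\notin C_i$ for every right node $a_i$.
\end{lemma}
\begin{proof}
We refer to the prefixes of $u_i$ as prefixes of $i$. Choose a set $U_0$ of at least $K/L>B$ indices whose nodes $a_i$ have the same depth $s$. For $i\in U_0$, let $z(i)$ be the length of the longest prefix of $i$ shared by more than $B$ members of $U_0$. Then $0\leq z(i)<s$. Choose $U_1\subseteq U_0$ with $|U_1|\geq K/L^2$ on which $z(i)$ has a constant value $z$. The members of $U_1$ have fewer than $K/B=B$ different prefixes of length $z$, and every node deeper than $z$ is a prefix of at most $B$ of them.

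We maintain a set $U$ whose members share a prefix of length $y\leq z$, starting with $U=U_1$ and $y=0$. As long as $y<z$ and more than $|U|/(4t)$ members of $U$ share a prefix of length $y'=\lceil(y+z)/2\rceil$, replace $U$ by these members and $y$ by $y'$. Each step at least halves $z-y<2^\ell$, so there are at most $\ell$ steps. Since $(4t)^\ell\leq k_0^2$ and $k_0\geq(8L)^4$, the final size $r=|U|$ satisfies
\begin{equation}\label{eq-r}
r\geq\frac{K}{k_0^2L^2}=\frac{k_0^6B}{L^2}>20L\Delta k_0^2B.
\end{equation}

Associate the base $(u_i|_z,u_{i'}|_z,s)$ with $(i,i')\in U^2$. Let $j$ be its rank and let $w=w_j(u_i|_zu_{i'}|_z)$. Call $(i,i')$ \emph{admissible} if the base is ripe, or if $u_{i'}|_w\notin C_i$ and $u_i|_w\notin C_{i'}$. We claim that at least $r^2/2$ elements of $U^2$ are admissible. If $y=z$, all the bases are ripe. Let $y<z$, and consider an unripe base whose two nodes have a longest common prefix of length $y''\geq y$. Then
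\[z<y''+2^{j+1}-1=2w-y''+1,\]
so $w\geq(y+z)/2$. As the process has stopped, every node of such a depth is a prefix of at most $r/(4t)$ members of $U$. Hence at most $2\cdot r\cdot t\cdot r/(4t)=r^2/2$ elements are not admissible, as claimed.

The admissible elements associated with one base form a product set $A\times A'$. Each index is a left index for at most $B$ bases and a right index for at most $B$ bases. So the products with a side smaller than $k_0$ have at most $2k_0Br\leq r^2/4$ elements in total. The other products have at least $r^2/4$.

Call $(i,i')\in U^2$ a \emph{conflict} if $u_i|_{z+1}=u_{i'}|_{z+1}$, or if $u_i|_xu_{i'}|_x\in\Sigma$ for some $x>z$. By (P1), the subgraph of $\Sigma$ on the prefixes of any one length has an orientation with outdegrees at most $2\Delta$. Thus there are at most $Br+4L\Delta Br\leq5L\Delta Br$ conflicts. By~\eqref{eq-r}, in some product $A\times A'$ with $|A|,|A'|\geq k_0$, the fraction of conflicts is at most $20L\Delta B/r<k_0^{-2}$.

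Let $(\alpha,\beta,s)$ be the base of this product and $j$ its rank. Random $k_j$-element subsets of $A$ and $A'$ have fewer than one conflict between them on average, so we can choose such subsets with no conflict. They are disjoint, since $(i,i)$ is a conflict. For $i$ and $i'$ from the two subsets, rule (R3) applies to $u_i|_xu_{i'}|_x$ for every $x>z$. Therefore these pairs have the state of $\alpha\beta$ for all $x\geq z$. Taking $x=L$ shows that the base has color $c$, and taking $x=s-1$ shows that the chosen nodes $a_i$ form a gadget. Admissibility gives the required property.
\end{proof}

Let $\phi$ be an increasing map from $[n]$ to the leaves. Its \emph{sketch} $\psi$ sends $v\in[n]$ to the shortest prefix of $\phi(v)$ that is a prefix of at most $n/m$ of the leaves $\phi(1),\dots,\phi(n)$. The values of $\psi$ have positive depth, and none is a proper prefix of another. At each depth, fewer than $m$ nodes are prefixes of more than $n/m$ of these leaves, so $\psi$ takes at most $Lm^2$ values. The preimage of each value is an interval of size at most $n/m$. Consequently, there are only $\exp(O(m^2\log m))$ sketches. This is the only place where the order of the vertices is used.

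For a sketch $\psi$ and a color $c$, a tuple $(v_1,\dots,v_K)\in[n]^K$ is \emph{$(\psi,c)$-feasible} in a coloring if there are distinct leaves $u_i\succeq\psi(v_i)$ spanning a clique of color $c$.

\begin{lemma}\label{lem-shrink}
For every $W\subseteq[n]^K$ with $|W|\geq m^{-\eps}n^K$, there is a coloring $\chi_W$ of $\cK_{m^L}$ in which, for every sketch $\psi$ and color $c$, at least $m^{-5}n^K$ members of $W$ are not $(\psi,c)$-feasible.
\end{lemma}
\begin{proof}
A \emph{subtuple} of $Q\in[n]^K$ is a sequence $Q\circ\iota$, where $\iota\colon[r]\to[K]$ is injective. Call $x\in[n]^r$ \emph{rich} if, for some $\iota$, at least $m^{-2\eps}n^{K-r}$ tuples $Q\in W$ satisfy $Q\circ\iota=x$. Let $E$ be the set of rich sequences. Fix an outcome of the random choices satisfying (P1), (P2), and (P3), and let $\chi_W$ be the resulting coloring $\chi$. Suppose that the conclusion fails for $\psi$ and $c$.

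A node $\alpha$ is \emph{heavy} if $\psi(v)\succeq\alpha$ for more than $m^{-2\eps}n$ elements $v$. There are $O(m^{2\eps})$ heavy nodes, and no value of $\psi$ is heavy. A label is \emph{popular for} a node $\nu$ if it equals $\lambda(\psi(v),\nu)$ for more than $n/h$ elements $v$. At most $h$ labels are popular for $\nu$. Given $Q=(v_1,\dots,v_K)$, put $a_i=\psi(v_i)$. Let $C_i$ consist of the nodes $\nu$ such that $\nu$ is a prefix of some $a_{i'}$ with $i'\neq i$ and $\lambda(a_i,\nu)$ is popular for $\nu$.

Discard the following tuples from $W$.
\begin{itemize}
\item Those that are not $(\psi,c)$-feasible. There are fewer than $m^{-5}n^K$ of them.
\item Those with a subtuple that is not rich. There are $O(m^{-2\eps}n^K)$ of them.
\item Those in which $a_i$ and $a_{i'}$, for some $i\neq i'$, have a common prefix that is not heavy. Given $v_i$, there are $O(m^{-2\eps}n)$ choices of $v_{i'}$, so there are $O(m^{-2\eps}n^K)$ such tuples.
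\item Those with $|C_i|\geq t$ for some $i$. Given the other coordinates, there are $O(1)$ possible $t$-element subsets of $C_i$. By (P2), there are $O(h)$ choices of $a_i$. So there are $O(hn^K/m)$ such tuples.
\end{itemize}
At least $m^{-\eps}n^K/2$ tuples remain. In each of them the nodes $a_i$ are distinct, and Lemma~\ref{lem-clique} gives a gadget over a base $(\alpha,\beta,s)$ of color $c$. Both $\alpha$ and $\beta$ are heavy.

For a fixed base, call a left key \emph{rare} if it is the left key of $\psi(v)$ for at most $n/h$ elements $v$, and define rare right keys analogously. In the gadgets just found, left nodes have rare left keys and right nodes have rare right keys. For ripe bases this holds because $n/m\leq n/h$, and for unripe bases it follows from the definition of $C_i$.

There are $O(m^{4\eps})$ choices of the base and of the positions of the gadget in $Q$. Hence we can fix a base of color $c$, with rank $j$, $k=k_j$, and $q=q_j$, for which the following set $Y$ has size $\Omega(m^{-5\eps}n^{2k})$. The set $Y$ consists of the rich sequences in $[n]^{2k}$ that $\psi$ maps to gadgets over this base with rare keys. Put $\zeta=m^{-6\eps}$, so that $|Y|\geq3\zeta n^{2k}$.

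Form an array with independent uniformly random entries. Assign the node $\psi(v)$ to a cell with entry $v$ whenever this node has depth $s$ and the resulting key is rare. Every transversal whose entries form a member of $Y$ is good. The expected fraction of good transversals is thus at least $3\zeta$, so this fraction is at least $\zeta$ with probability at least $2\zeta$. Two given cells receive the same node with probability at most $1/m$, and the same key with probability at most $1/h$. Since $q^4\leq m^{1/(16L^2)}$ and $L\geq4$, the array is improper with probability
\[O(q^4/h)=O(m^{-3/(64L)})=o(\zeta).\]

Let $Z$ be the set of rich sequences in $[n]^{2k}$ that $\psi$ maps to sealed gadgets over our base that fire. By (P3), with probability at least $\zeta$, the entries of one of the $m^4$ transversals form a member of $Z$. Therefore $|Z|\geq\zeta m^{-4}n^{2k}$. A constant fraction of the members of $Z$ are rich via the same $\iota$, so $\Omega(m^{-4-8\eps}n^K)$ members of $W$ have a subtuple in $Z$. By Lemma~\ref{lem-obstruction}, none of them is $(\psi,c)$-feasible. As $8\eps<1$, this is a contradiction.
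\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-technical}]
Fix a coloring $\chi_W$ for every $W$ as in Lemma~\ref{lem-shrink}. Consider the following process, starting with $W=[n]^K$. While $|W|\geq m^{-\eps}n^K$, choose a sketch $\psi$ and a color $c$, and keep only the members of $W$ that are $(\psi,c)$-feasible in $\chi_W$. The process ends within $m^5$ steps. So the family $\mathcal W$ of its possible final sets has size at most $\exp(O(m^7\log m))\leq2^n$.

Let $D=16K/\eps$ and $f=\lfloor n/K\rfloor$. Take $D$ independent uniformly random permutations of an $n$-element set $V$, and cut the first $fK$ terms of each into $f$ consecutive $K$-tuples. Let $G$ be the union of the cliques on all these tuples. Its maximum degree is less than $DK=256k_0^{33}\leq k_0^{34}$.

Suppose that an ordering of $G$, given by a bijection $\pi\colon V\to[n]$, has ordered Ramsey number at most $m^L$. In each step of the process, choose the sketch and the color of a monochromatic copy of this ordering in $\chi_W$. The images under $\pi$ of our tuples are then always feasible. Hence they all lie in a single $W\in\mathcal W$.

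For fixed $\pi$ and $W\in\mathcal W$, the tuples of one random permutation are all mapped into $W$ with probability at most $|W|^fK!/n!\leq K!e^nm^{-\eps f}$. It follows that
\[\Pr[\minr(G)\leq m^L]\leq n!\,2^n\bigl(K!e^nm^{-\eps f}\bigr)^D\leq n^ne^{O(n)}m^{-16(n-K)}=n^{-n}e^{O(n)}.\]
So there is a choice of $G$ with $\minr(G)>m^L=\Omega(n^{L/8})$.
\end{proof}

\section{An upper bound for all graphs of bounded degree}

We now prove Theorem~\ref{thm-upper}. A greedy embedding that fails yields two large sets between which one color is sparse. We use such sets to reduce the embedding problem to small pieces of $G$, as in Beck's approach to the local lemma~\cite{beck}. If the greedy embedding fails on a small piece, we get sets with much smaller density, and we iterate.

In this section, constants in asymptotic notation may depend on $d$, and $n$ is large. Put
\[g=\lceil\log(d+1)\rceil,\qquad R=2^{\lceil\sqrt{\log d\log\log d}\,\rceil},\qquad J=\lceil\log d/\log R\rceil.\]
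Partition $V(G)$ into $2^g$ independent \emph{classes}. Split each class into $T=O(1)$ \emph{subclasses} so that any two vertices of one subclass are at distance greater than $R^J$. Both partitions exist by greedy coloring, with empty parts allowed. Let $\cG$ be an ordering in which all classes and subclasses are intervals. Fix a coloring of $\cK_N$ with no monochromatic copy of $\cG$.

For sets of vertices, $A<B$ means that all of $A$ precedes all of $B$. The \emph{density} of a color between $A$ and $B$ is the fraction of the edges between them having this color. Let $S(k,y)$ be the following statement.
\begin{quote}
For each of the two colors, every $U\subseteq V(\cK_N)$ with $|U|\geq n^y$ has subsets $A<B$, each of size at least $n^{-y}|U|$, between which this color has density at most $n^{-2/k}$.
\end{quote}
The next two lemmas are standard; see~\cite{grr} and~\cite{cfls}.

\begin{lemma}\label{lem-greedy}
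Let $H$ have maximum degree at most $D\geq1$, let $0<\eta<1$, and let $I_v$, $v\in V(H)$, be disjoint sets of at least $M\geq1$ vertices of $\cK_N$. Then there is a blue copy of $H$ with each $v$ in $I_v$, or two different sets $I_u,I_v$ have subsets of size at least $\eta^DM/D$ with blue density at most $\eta$ between them.
\end{lemma}
\begin{proof}
Embed the vertices one by one, keeping candidate sets $S_v$, initially $I_v$. To embed $u$, look for $x\in S_u$ with at least $\eta|S_v|$ blue neighbors in $S_v$ for each unembedded neighbor $v$ of $u$, and restrict these sets to the blue neighbors of $x$. All candidate sets keep size at least $\eta^DM$. If no such $x$ exists, then at least $|S_u|/D$ vertices of $S_u$ fail for the same $v$. These vertices and $S_v$ are the required subsets.
\end{proof}

Split a set $U$ with $|U|\geq n^4$ into $n$ consecutive parts of almost equal size. Lemma~\ref{lem-greedy}, for either color, with $H=G$, $D=d$, and $\eta=n^{-2/R^J}\geq n^{-2/d}$, gives subsets of size $\Omega(n^{-3}|U|)$. Thus $S(R^J,4)$ holds.

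\begin{lemma}\label{lem-parts}
Assume $S(k,y)$, and put $\theta=n^{-2/k}$. Every $U$ with $|U|\geq n^{gy+1}$ has subsets $V_1<\dots<V_{2^g}$ of a common size $M'=\Omega(n^{-gy}|U|)$ such that each vertex of each of them has $O(\theta M')$ red neighbors in the others.
\end{lemma}
\begin{proof}
We show by induction on $f$ that every $U$ with $|U|\geq(2n^y)^f$ has subsets $V_1<\dots<V_{2^f}$ of size at least $(2n^y)^{-f}|U|$ with pairwise red densities at most $2^{f+1}\theta$. The case $f=0$ is trivial. For $f\geq1$, take $A<B$ from $S(k,y)$ for the red color. At least half of the vertices of $A$ have at most $2\theta|B|$ red neighbors in $B$. Among them, find $2^{f-1}$ sets $V_i$ by induction. At least half of the vertices of $B$ have at most $2^{f+1}\theta|V_i|$ red neighbors in each of these $V_i$. Find the other $2^{f-1}$ sets among those vertices.

Now take $f=g$ and $M'=\lfloor(2n^y)^{-g}|U|/2\rfloor$. By averaging, the sets have subsets of size $2M'$ with $O(\theta M'^2)$ red edges between different subsets in total. In each subset, keep the $M'$ vertices incident with the fewest of these edges.
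\end{proof}

\begin{lemma}\label{lem-step}
Assume $S(k,y)$, where $k\in\{1,R,\dots,R^J\}$, and let $y'=gy+2R+2$. If $k>1$, then $S(k/R,y')$ holds. If $k=1$, then $N<n^{y'}$.
\end{lemma}
\begin{proof}
Let $|U|\geq n^{y'}$, and take the sets $V_i$ from Lemma~\ref{lem-parts}. In each $V_i$, choose $2nT$ consecutive disjoint \emph{blocks} of size $M=2\lfloor M'/(4nT)\rfloor$. Give $2n$ consecutive blocks to each subclass of the $i$th class, respecting the order. Two blocks from different sets $V_i$ form a \emph{bad pair} if their red density exceeds $1/(24kd)$. Each block is in $O(\theta M'/M)=O(\theta n)$ bad pairs.

We place the subclasses by random shifts; compare~\cite{hk}. For each subclass, choose $\sigma\in[n]$ uniformly and independently. If $v$ is its $r$th vertex, let $I_v$ be its block number $r+\sigma$. The blocks $I_v$ are ordered as the vertices of $\cG$. Call an edge $uv$ of $G$ \emph{bad} if $I_u,I_v$ is a bad pair.

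The vertices of a $k$-edge subtree of $G$ lie in distinct subclasses. Exposing their blocks along the tree shows that all its edges are bad with probability $O(\theta^k)=O(n^{-2})$. There are $O(n)$ such subtrees. So we can fix the shifts so that every component of the spanning subgraph formed by the bad edges has at most $k$ vertices.

For each such component $Q$, try to find, one after another, $M/2$ disjoint blue copies of the induced graph $G[Q]$ with each $v$ in $I_v$. Suppose that this succeeds for all $Q$. Choose one of the copies for each $Q$ uniformly and independently. An edge $uv$ between different components is not bad, and its ends are independent and uniform on halves of $I_u$ and $I_v$. So it becomes red with probability at most $p=1/(6kd)$. This event is mutually independent of all but at most $D=2kd-1$ of the other such events. The Lov\'asz local lemma~\cite{el} says that all the events can be avoided if $ep(D+1)\leq1$, which holds here. We obtain a blue copy of $\cG$, a contradiction.

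Thus the search fails for some $Q$. This is impossible for $k=1$, so in that case no set $U$ as above exists. For $k>1$, apply Lemma~\ref{lem-greedy} to $G[Q]$ and the unused parts of its blocks, with $D=k$ and $\eta=n^{-2R/k}$. We get sets $A<B$ with blue density at most $\eta$ and size at least
\[n^{-2R}M/(2k)=\Omega(n^{-gy-2R-1}|U|),\]
which exceeds $n^{-y'}|U|$. Exchanging the colors completes the proof of $S(k/R,y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $y_0=4$ and $y_{i+1}=gy_i+2R+2$. By Lemma~\ref{lem-step}, we have $S(R^{J-i},y_i)$ for $0\leq i\leq J$, and then $N<n^{y_{J+1}}$. Hence $\OR(\cG)\leq n^{y_{J+1}}$. Since $g\geq2$, we have $y_{i+1}+2R+2\leq g(y_i+2R+2)$. Therefore, as $d\to\infty$,
\[y_{J+1}\leq g^{J+1}(2R+6)=2^{(2+o(1))\sqrt{\log d\log\log d}}.\qedhere\]
\end{proof}

\section{A lower bound for random regular graphs}

Finally, we prove Theorem~\ref{thm-random}. We use the blown-up random coloring from~\cite{bjv}. The gain comes from considering the degeneracy of the quotient graph instead of its number of edges. Partitions of random regular graphs with sparse quotients are also counted in work on twin-width~\cite{hnst}.

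Fix $d\geq3$ and put
\[s=\lceil n^{(d-2)/(d-1)}/\log^2n\rceil,\qquad t=\lceil n/\log^2n\rceil,\qquad D=\lceil8\log n\rceil.\]
The \emph{quotient} of a partition $X_1,\dots,X_t$ of $V(G)$, with empty parts allowed, is the simple graph on $[t]$ in which $ij$ is an edge whenever $G$ has an edge between $X_i$ and $X_j$. A graph is \emph{$D$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $D$. Such a graph has an orientation with outdegrees at most $D$.

\begin{lemma}\label{lem-quotient}
Asymptotically almost surely, $G(d,n)$ has no partition into $t$ parts of size at most $s$ whose quotient is $D$-degenerate.
\end{lemma}
\begin{proof}
There are at most $(t+1)^{Dt}(n+1)^t=e^{O(n)}$ choices of the quotient $H$ and of the sizes $n_i=|X_i|$. Fix them, and put $P=\prod_in_i^{n_i}$, where $0^0=1$. There are $n!/\prod_in_i!\leq(en)^n/P$ partitions with these sizes. Fix one, and let $x_v$ be the size of the part containing $v$. Then $P=\prod_vx_v$.

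Call a pair $uv$ \emph{allowed} if $u$ and $v$ lie in the same part or in parts adjacent in $H$, and give it weight $1/\max\{x_u,x_v\}$. The total weight of the allowed pairs is at most
\[n+\sum_{ij\in E(H)}\min\{n_i,n_j\}\leq(D+1)n.\]
Define the weight of a graph consisting of allowed pairs as the product of the weights of its edges. The total weight of all such graphs with $dn/2$ edges is at most
\[\frac{((D+1)n)^{dn/2}}{(dn/2)!}=e^{O(n)}D^{dn/2}.\]
Since $\max\{x_u,x_v\}\leq s^{1-1/d}(x_ux_v)^{1/d}$, each $d$-regular one has weight at least $s^{-(d-1)n/2}/P$. So at most $e^{O(n)}D^{dn/2}s^{(d-1)n/2}P$ of them are $d$-regular.

The number of $d$-regular graphs on $[n]$ is at least $e^{-O(n)}n^{dn/2}$ by~\cite{bc}. Thus a partition as in the statement exists with probability at most
\[e^{O(n)}\bigl(n^{2-d}s^{d-1}D^d\bigr)^{n/2}=e^{O(n)}(\log n)^{(2-d)n/2}=o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-random}]
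Let $G$ satisfy the conclusion of Lemma~\ref{lem-quotient}, and let $\cG$ be any ordering of $G$. Split $\cK_{st}$ into $t$ consecutive blocks of size $s$. For every two blocks, independently choose a uniformly random color for all edges between them. Color the edges inside the blocks arbitrarily.

A monochromatic copy of $\cG$ partitions $\cG$ into $t$ intervals of size at most $s$. The quotient is not $D$-degenerate, so some $r\geq2$ nonempty intervals span at least $Dr/2\geq4r\log n$ of its edges. The corresponding pairs of blocks all have the same color. There are at most $(n^2t)^r\leq n^{3r}$ ways to choose $r$ intervals of $\cG$ and their blocks. Hence a monochromatic copy exists with probability at most
\[\sum_{r\geq2}n^{3r}\cdot2n^{-4r}<1.\]
It follows that $\OR(\cG)>st\geq n^{2-1/(d-1)}/\log^4n$.
\end{proof}

\end{document}
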